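# Chaos without a threshold for an electron with spin-orbit coupling in a double dot potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the classical motion of an electron in a double dot with spin-orbit coupling and a constant transverse magnetic field, keeping the mutual action of spin and orbit. We prove that the system has horseshoes if and only if the coupling and the field are both nonzero. Neither has to be small or large, and the criterion holds for every confining polynomial potential of degree at least four. For the symmetric double dot we also find the energies at which the electron switches chaotically between the dots. In an explicit parameter range, apart from isolated couplings and countably many energies, they fill a window whose width is exactly the Zeeman splitting.

## I. Introduction

Spin-orbit (SO) coupling allows the spin of a confined electron to be controlled through its motion [1], and the motion through the spin. In an anharmonic structure this exchange is nonlinear. Irregular trajectories have been found numerically in driven double dots [2], trapped atomic gases [3] and cyclotron motion [4].

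Chotorlishvili, Toklikishvili, Komnik and Berakdar [5] considered a double dot in a constant field. They replaced the spin by a prescribed precession, treated this drive as a perturbation, and estimated the onset of chaos from a separatrix map. Rigorous results are available near integrable limits: Melnikov's method [6,7], bounds on stochastic layers [8], and asymptotics for rapid forcing [9]. Without weak coupling, de Paulo and Salomão [10] proved that just above the energy of a saddle-center, under a convexity assumption, either the separatrices coincide or the entropy is positive. Their theorem does not decide between these alternatives. We know of no proof of chaos for the Hamiltonian of Ref. [5] at a coupling that is not small.

This leaves two questions: at which energies does the electron switch chaotically between the dots, and for which couplings and fields is there chaos at all? Here we address both for the full Hamiltonian. For the first we use analytic continuation in the coupling. For the second we continue in the energy, to complex values at which the return map becomes a kicked top whose separatrices cannot coincide.

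## II. Model

The Hamiltonian of Ref. [5] contains the effective mass $m_e$, the barrier height $U_0$, the distance $2d$ between the minima, the Dresselhaus constant $\alpha_0$ and the field $B$. We measure lengths in $d$, energies in $4U_0$ and momenta in $p_0=2\sqrt{m_eU_0}$. For a classical spin $\mathbf s$ of length $S$,

$$H=\frac{p^2}{2}+U(x)+\alpha p s_x+\Omega s_z,\qquad U=\frac{x^4}{4}-\frac{x^2}{2}.\tag{1}$$

Here $S=\hbar/(2p_0d)$, $\alpha=2m_ed\alpha_0/\hbar$, and $2\Omega S=g\mu_BB/(4U_0)$ is the Zeeman splitting. The equations of motion are

$$\dot x=v\equiv p+\alpha s_x,\qquad \dot p=-U'(x),\qquad \dot{\mathbf s}=(\alpha p,0,\Omega)\times\mathbf s .\tag{2}$$

The reduced model of Ref. [5] omits $\alpha p$ from the last equation. The energy is

$$E=\frac{v^2}{2}+U(x)+h(\mathbf s),\qquad h=\Omega s_z-\frac{\alpha^2s_x^2}{2}.\tag{3}$$

Rotations of the spin by $\pi$ reverse the sign of $\alpha$ or $\Omega$. For even $U$, the map $\Pi$ that reverses $x,p,s_x,s_y$ is a symmetry.

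Let $R(\phi)$ be the rotation by $\phi$ about $\mathbf e_x$. If $\alpha\Omega=0$, the variables $(x,v)$ and $R(-\alpha x)\mathbf s$ evolve independently. The system is then integrable and has zero topological entropy.

We call an energy *chaotic* if the flow on its level has a horseshoe. We use three known facts about surface maps, applied to return maps:

- A topological crossing of the stable and unstable manifolds of a hyperbolic periodic point, even a tangential one, gives positive entropy [11].
- For a $C^2$ diffeomorphism, positive entropy gives a horseshoe [12].
- For an analytic map, a horseshoe excludes a nonconstant analytic integral [13].

## III. Motion near the barrier: Structure of the phase space

In this section and the next we assume

$$0<\Omega S<\frac18,\qquad |\alpha|<\alpha_*\equiv\min\left\{\sqrt{\frac{\Omega}{S}},\ \frac1{\sqrt{8S}},\ \frac1{10S}\right\}.\tag{4}$$

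The first condition means $g\mu_BB<U_0$. The GaAs parameters of Ref. [5] give $S\approx0.02$, so couplings $\alpha$ of order one are allowed.

A *visit* to the right or left dot is an outward passage through $x=1$ or $x=-1$. We say that there is *chaotic switching* at energy $E$ if, for some $m\ge1$, the visits numbered $1,m+1,2m+1,\dots$ can be prescribed arbitrarily by the choice of a trajectory.

Since $\alpha^2S<\Omega$, the extrema of $h$ are $\pm\Omega S$, attained only at the poles. For $E\le-\Omega S$, Eq. (3) shows that no moving trajectory reaches $x=0$, so all visits are to one dot. For $E\ge\Omega S$, no trajectory turns back in the strip $|x|\le1$, so the visits alternate. It remains to study

$$\mathcal W=\{(\alpha,E):\ |\alpha|<\alpha_*,\ |E|<\Omega S\}.$$

At $x=\pm1$ we have $v^2/2\ge1/4-2\Omega S>0$. The sections through these points are therefore copies of the spin sphere, transverse to the flow. Outside the strip $p$ is strictly monotone, so every trajectory that leaves the strip returns to it.

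**The orbit on top of the barrier.** Let $\mathcal N$ be the compact set of trajectories of energy $E$ that stay in the strip for all time. It lies in $|x|<1$. It contains no equilibrium, because those with $x=0$ have energies $\pm\Omega S$.

At a maximum of $p$ on $\mathcal N$ we have $x=0$ and $\ddot p=v\le0$. The same reasoning at a minimum gives $|p|\le|\alpha|S$, and hence $|v|\le2|\alpha|S$.

Take a point of $\mathcal N$ with $x=x_1>0$ and follow it in both directions while $x>0$. As $p$ is increasing and bounded, $x$ comes arbitrarily close to zero in both directions. Therefore

$$2|U(x_1)|\le\int (x-x^3)\,|v|\,dt\le2|\alpha|S\int\dot p\,dt\le4\alpha^2S^2 .$$

Since $|U|\ge x^2/4$ in the strip, this and the symmetry give $3x^2\le24\alpha^2S^2\le0.24$ on $\mathcal N$.

For a solution of the linearized equations put $a=\delta x+\delta p$, $b=\delta x-\delta p$, $c=\sqrt{2/S}\,|\delta\mathbf s|$ and $M=\max(|a|,|b|,c)$. Equations (2) and (4) give

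$$|\dot a-a|\le0.49M,\qquad|\dot b+b|\le0.49M,\qquad|\dot c|\le0.5M.\tag{5}$$

Thus the cone $|a|=M$ is strictly invariant and expanding forward in time, and the cone $|b|=M$ is so backward in time. The resulting unstable and stable directions are tangent to the energy level, since $dH$ is conserved and each decays in one direction of time. Hence $\mathcal N$ is a locally maximal hyperbolic set.

Such sets persist, up to orbit equivalence, under $C^1$-small perturbations [14]. The set $\mathcal W$ is connected, and at $\alpha=0$ the set $\mathcal N$ is the circle $x=p=0$, $s_z=E/\Omega$. So throughout $\mathcal W$ it is a single hyperbolic periodic orbit $\gamma$. This orbit and its invariant manifolds depend analytically on $(\alpha,E)$.

**The separatrix map.** Using $\Pi$, we identify the two spheres through which trajectories enter the strip, and call the result $\Sigma$. The entering trajectories that never leave form an analytic circle $C^s\subset W^s(\gamma)$. By continuity from $\alpha=0$, this circle separates a disc of transmitted trajectories from a disc of reflected ones.

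Let $C^u\subset\Sigma$ be the circle along which $W^u(\gamma)$ first re-enters the strip. The map from one entrance to the next is an analytic area-preserving diffeomorphism

$$F:\Sigma\setminus C^s\to\Sigma\setminus C^u .\tag{6}$$

A trajectory that starts very near $C^s$ follows $\gamma$ for many turns. This gives the *spiral property*: $F$ maps a path that ends on $C^s$ to a spiral that winds infinitely often while converging to $C^u$ from one side.

Let $J(\alpha,E)$ be the area of the transmitted disc. By Stokes' theorem, $|\partial J/\partial E|$ is the period of $\gamma$, so $J$ is strictly monotone in $E$. Almost every entering trajectory leaves the strip, by conservation of volume. At $E=-\Omega S$ it is reflected, and at $E=\Omega S$ it is transmitted. Both are open conditions, so $J$ runs from zero to the area of the whole sphere.

The curve on which $J$ is half of this area divides $\mathcal W$ into two connected parts $\mathcal W^\pm$. Each meets every line $\alpha=\text{const}$ in an interval.

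## IV. Width of the switching window

We work in $\mathcal W^+$ or $\mathcal W^-$. Let $D^s$ be the smaller closed disc bounded by $C^s$, and let $D^u$ be the closure of the image of its interior. The two discs have the same area.

The map $F$ sends $\Sigma\setminus D^s$ bijectively onto $\Sigma\setminus D^u$. So the discs $D^u,F(D^u),\dots$ are pairwise disjoint as long as they avoid $D^s$. Since the total area is finite, there is a first $n\ge0$ for which $D'=F^n(D^u)$ meets $D^s$. We speak of a *connection* if $D'=D^s$. We speak of a *crossing* if some iterate of $F$ is defined on an arc of $C^u$ and maps it to an arc with points on both sides of $C^s$.

Exactly one of these occurs. The argument follows Conley [15] and de Paulo and Salomão [10]. A connection clearly excludes a crossing. Suppose that $D'\ne D^s$ and that $\partial D'$ does not cross $C^s$. The discs have equal areas, less than half of the total, so they must touch from outside. By analyticity they do so at finitely many points.

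An arc of $\partial D'$ ending at such a point is mapped by $F$ to a spiral outside $D^u$. Then $F^n$ carries the tail of this spiral to a spiral winding onto $\partial D'$ from outside. It passes through the interior of $D^s$ near the contact point and through the exterior elsewhere, which is a crossing.

**A crossing gives chaotic switching.** Let $I\subset C^u$ be a closed arc whose image under $F^{m-1}$ has its ends on opposite sides of $C^s$. Take any path with points on both sides of $C^s$, and choose a side. The path has a piece on that side that ends on $C^s$.

By the spiral property, the image of this piece contains a closed subpath running alongside $I$, as closely as we wish. The map $F^{m-1}$ sends it to a path that again has points on both sides of $C^s$. Repeating this step gives nested compact subpaths. A common point realizes any prescribed choice between transmission and reflection at every $m$-th entrance, and hence any prescribed choice of dot. The crossing also makes $E$ chaotic, by Sec. II.

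**Connections are exceptional.** Let $Z\subset\mathcal W^\pm$ be the set of parameters with a connection. Crossings persist under perturbation, so $Z$ is relatively closed.

Near a point of $Z$, the circle $F^n(C^u)$ is a graph over $C^s$ with analytic displacement $\Delta(\vartheta;\alpha,E)$. By equality of areas, $\Delta$ either changes sign or vanishes for all $\vartheta$. So $Z$ is locally the common zero set of analytic functions, and it either has empty interior or is all of $\mathcal W^\pm$.

At $\alpha=0$ there is a connection with $n=0$. It is formed by the trajectories $x=\sqrt2\,\mathrm{sech}\,t$, $s_y=\sqrt{S^2-E^2/\Omega^2}\,\sin(\Omega t+\vartheta)$. We measure the displacement by $s_z$ and use $\dot s_z=\alpha ps_y$. Melnikov's formula [6] gives

$$\Delta=\alpha\int_{-\infty}^{\infty}p\,s_y\,dt+O(\alpha^2)=-\alpha\,\frac{\pi\sqrt{2(\Omega^2S^2-E^2)}}{\cosh(\pi\Omega/2)}\cos\vartheta+O(\alpha^2).\tag{7}$$

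Hence $Z$ has empty interior.

For fixed $\alpha$, the energies in $Z$ either are isolated or fill the whole interval. Suppose they fill it for a sequence of couplings accumulating inside $(-\alpha_*,\alpha_*)$. Then $\Delta$ vanishes identically near a limit point, by the identity theorem in $\alpha$, which is impossible. We have proved the following.

> **Result 1.** Fix $\Omega$ and $S$, and assume (4). There is no chaotic switching for $|E|\ge\Omega S$. For every $\alpha$ outside a set with no accumulation point in $(-\alpha_*,\alpha_*)$, chaotic switching occurs at all but countably many energies in $|E|<\Omega S$. In physical units, the width of this window is exactly $g\mu_BB$.

## V. Criterion of chaos at arbitrary coupling and field

We now drop (4), take any $\alpha,\Omega,S>0$, and allow $U$ to be any polynomial of degree $2\nu\ge4$ with positive leading coefficient. After shifting $x$ and rescaling time, momentum and spin, we have $U=x^{2\nu}/2\nu+O(x^{2\nu-2})$.

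Put $E=A^{2\nu}/2\nu$ and $\omega=A^{\nu-1}$. We allow $A$ to be complex, with $\operatorname{Re}A$ large and

$$\operatorname{Im}A\ge-1,\qquad\kappa\equiv|\omega|^{-1}|A|^{-1/2}e^{\alpha\operatorname{Im}A}\le2\kappa_*.\tag{8}$$

The small constant $\kappa_*$ is fixed below, and the constants in our estimates depend on neither $\kappa_*$ nor $A$. Condition (8) implies $\arg A\to0$ as $\operatorname{Re}A\to\infty$. We also put $\delta=|A|^{-1/2}\ln|A|$ and $\epsilon=\kappa+\delta$.

### A. The return map at complex energy

Let $X(\tau)$ solve $X''=-X^{2\nu-1}$ with $X(0)=0$ and $X'(0)=\nu^{-1/2}$. It reaches its maximum 1 at a time $\tau_0$ and returns to zero at $2\tau_0$. Set

$$\tau=\omega t,\qquad x=AX+\xi,\qquad p=\omega(AX'+\eta),\qquad\sigma=4\tau_0\alpha^2\mathbf s/\omega .$$

We start at $x=0$ with energy $E$, velocity $v\approx\sqrt{2E}$, and any $\sigma^0\in\mathbb C^3$ with $|\sigma^0|\le1$. For bounded $\xi$,

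$$\xi'=\eta+\frac{\sigma_x}{4\tau_0\alpha},\qquad\eta'=-(2\nu-1)X^{2\nu-2}\xi+O(1/A).\tag{9}$$

The initial values are $\xi(0)=0$ and, by Eq. (3), $\xi'(0)=O(1/A)$.

We pass to a rotating frame, $\sigma=R(\Phi)\hat\sigma$, where

$$\Phi=\alpha\int p\,dt=\alpha AX+\psi,\qquad\psi=\alpha\int_0^\tau\eta=\alpha\xi-\frac1{4\tau_0}\int_0^\tau\sigma_x .\tag{10}$$

Let $N_\pm$ be the operators of vector multiplication by $(0,\mp i,1)/2$. Then $R(-\phi)N_\pm R(\phi)=e^{\pm i\phi}N_\pm$, and

$$\hat\sigma'=(f_+N_++f_-N_-)\hat\sigma,\qquad f_\pm=(\Omega/\omega)e^{\pm i\Phi}.\tag{11}$$

Suppose for now that $|\sigma_x|\le2$ on $[0,2\tau_0]$. Gronwall's inequality applied to (9) bounds $\xi$, $\eta$ and $\eta'$. So $\psi$ is bounded in $C^2$.

We evaluate $g_\pm(\tau)=\int_0^\tau f_\pm$ by stationary phase. The substitution $X=1-\zeta^2$ is regular on $[0,2\tau_0]$, with $d\tau/d\zeta=\sqrt2$ at $\tau_0$. Write the amplitude $e^{\pm i\psi}d\tau/d\zeta$ as its value at $\zeta=0$ plus $\zeta$ times a function bounded in $C^1$.

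One integration by parts shows that the second part contributes $O(\kappa|A|^{-1/2})$. The first part is an error function, and $|\operatorname{erfc}z|\le C|e^{-z^2}|/(1+|z|)$ for $\operatorname{Re}z\ge0$. With $\psi_0=\psi(\tau_0)$ we obtain

$$g_\pm(\tau)=k_\pm e^{\pm i\psi_0}\,\mathbf 1_{\tau>\tau_0}+O(\mathcal E(\tau)),\qquad k_\pm=\frac{\Omega}{\omega}\sqrt{\frac{2\pi}{\alpha A}}\;e^{\pm i(\alpha A-\pi/4)},\tag{12}$$

where

$$\mathcal E(\tau)=\frac{\kappa}{1+|A|^{1/2}|\tau-\tau_0|},\qquad\int_0^{2\tau_0}\mathcal E=O(\kappa\delta).$$

Now substitute $\hat\sigma=e^{g_-N_-}e^{g_+N_+}\chi$ in (11). This gives

$$e^{g_-N_-}e^{g_+N_+}\chi'=f_+\,[N_+,e^{g_-N_-}]\,e^{g_+N_+}\chi .$$

Since $X\ge0$ and $\operatorname{Im}A\ge-1$, we have $f_+=O(1/\omega)$. Hence $\chi=\sigma^0+O(\kappa|\sigma^0|/|A|)$. Up to an error $O(\mathcal E|\sigma^0|)$, therefore,

$$\hat\sigma=\begin{cases}\sigma^0,&\tau<\tau_0,\\ R(-\psi_0)KR(\psi_0)\sigma^0,&\tau>\tau_0,\end{cases}\qquad K=e^{k_-N_-}e^{k_+N_+}.\tag{13}$$

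In particular, $\hat\sigma=\sigma^0+O(\kappa|\sigma^0|)$. This bound holds on any initial interval where $|\sigma_x|\le2$, as one sees by extending $\psi$ beyond the interval as a quadratic polynomial. Since $\sigma_x=\hat\sigma_x$, our provisional assumption cannot fail when $\kappa_*$ is small.

On $[0,\tau_0]$, the functions $\xi$ and $\eta+\sigma^0_x/(4\tau_0\alpha)$ obey a linear system with initial data $O(1/A)$ and forcing $O(\mathcal E+1/|A|)$. Thus $\xi(\tau_0)=O(\delta)$, and (10) gives $\psi_0=-\sigma_x^0/4+O(\delta)$. As $K=1+O(\kappa)$, this error changes (13) by only $O(\kappa\delta|\sigma^0|)$.

At $\tau=2\tau_0$ we have $x=O(1)$. We continue the solution to $x=0$, taking $x$ as the independent variable. This takes a complex time $\tau$ of order $1/A$, during which $\Phi$ stays bounded. So $\hat\sigma$ changes by $O(|\sigma^0|/|A\omega|)=O(\kappa\delta|\sigma^0|)$.

Define the twist $T(\sigma)=R(-\sigma_x/4)\sigma$, and put $\sigma^1=KT(\sigma^0)$. By (10) and (13), the final angle is

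$$\Phi=-\frac{\sigma_x^0+\sigma^1_x}{4}+O\big((\kappa\delta+1/|A|)\,|\sigma^0|\big).$$

The half swing thus acts on the spin as $TKT$, with error $O(\kappa\delta|\sigma^0|+|\sigma^0|^2/|A|)$.

For the swing through $x<0$ we apply this result to $U(-x)$ and conjugate by $\Pi$, which commutes with $T$ and exchanges $N_\pm$. On a fixed small ball, the full return map is then

$$P(\sigma)=T\,(\Pi K\Pi)\,T^2KT(\sigma)+O\big(\kappa\delta|\sigma|+|\sigma|^2/|A|\big).\tag{14}$$

It is holomorphic in $(\sigma,A)$ and preserves $\sigma\cdot\sigma$. For real data it is the Poincaré map of the section $x=0$, $v>0$. Its leading part is a kicked top [16], with kicks at the turning points.

For $|\sigma|=O(\kappa+1/|\omega|)$ we have $|\sigma|/|A|=O(\kappa\delta)$. Expanding the kicks in (14) to first order gives

$$P(\sigma)=R(-\sigma_x)\sigma+k\,\mathbf e_z\times\sigma+O(\epsilon\kappa|\sigma|),\qquad k=k_++k_- .\tag{15}$$

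### B. A path of energies with a hyperbolic fixed point

Fix $0<\theta<\pi/4$ and write $\alpha A=n\pi+\pi/4+w$, with $n$ a large integer. Let $\mathcal C_n$ be the union of two segments: the real segment $|w|\le\pi/2-\theta$, and the vertical segment $w=-\pi/4+ib$, $b\ge0$, which ends where $\kappa$ reaches $\kappa_*$. Constants may now depend on $\theta$. Define

$$q=(-1)^nk=\frac{2\Omega}{\omega}\sqrt{\frac{2\pi}{\alpha A}}\cos w,\qquad\varrho=\frac{4\tau_0\alpha^2S}{\omega},$$

$$\rho=(-1)^{n+1}\varrho,\qquad L=\rho+k,\qquad\lambda^2=-kL=q(\varrho-q).$$

The physical spin sphere is $\sigma\cdot\sigma=\rho^2$.

On the vertical segment, $\cos w=(\cosh b+i\sinh b)/\sqrt2$. Where $e^b\le|A|^{1/4}$, and on the real segment, we have $q/\varrho\to0$ as $n\to\infty$. There $\arg\lambda^2$ lies within $o(1)$ of $[0,\pi/4]$. On the rest of $\mathcal C_n$ we have $\arg q\to\pi/4$, so $\arg\lambda^2$ lies within $o(1)$ of $[-\pi/2,\pi/4]$. Taking the principal root, we have on all of $\mathcal C_n$

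$$|k|\asymp\kappa,\qquad|L|\asymp\kappa+1/|\omega|,\qquad|\arg\lambda|<\pi/3.\tag{16}$$

In particular $\kappa=O(\lambda)$, $\lambda=O(L)$ and $L=O(\epsilon)$.

Introduce coordinates $u$ by $\sigma=(\lambda u_1,\ Lu_2,\ Lu_3-k)$. On any fixed ball, the error in (15) is $O(\epsilon\lambda^2)$, and (15) becomes

$$P(u)=u+\lambda\,[V(u)+O(\epsilon)],\qquad V=(u_2,\ u_1u_3,\ -u_1u_2).\tag{17}$$

To find a fixed point, write $\sigma=\rho\big(c_1,c_2,\sqrt{1-c_1^2-c_2^2}\big)$. By (15), the increments of $\sigma_x$ and $\sigma_y$, divided by $-k\rho$ and $L\rho$ respectively, are

$$c_2+O(\epsilon)\qquad\text{and}\qquad c_1\big[1+O(|c_1|^2+|c_2|^2)\big]+O(\epsilon\kappa/|L|).$$

By the inverse function theorem they have a unique common zero in a small fixed bidisc. It is holomorphic in $A$, with $c_2=O(\epsilon)$ and $c_1=O(\epsilon\kappa/|L|)$. Conservation of $\sigma\cdot\sigma$ makes it a fixed point. In the new coordinates it is $u^*=(0,0,1)+O(\epsilon)$.

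### C. The separatrices

The field $V$ has the pendulum separatrix

$$u^0(t)=\big(2\,\mathrm{sech}\,t,\ -2\,\mathrm{sech}\,t\,\tanh t,\ 1-2\,\mathrm{sech}^2t\big).$$

It is a rational function of $z=e^t$, and it is bounded within distance $1/2$ of the sector $|\arg(-t)|\le\pi/3$. We use (17) on a ball that contains these values with room to spare. The following construction is the usual one for maps near the identity [17], adapted to complex $\lambda$.

The matrix $DV(0,0,1)$ has eigenvalues $1,0,-1$. By (16), (17) and Cauchy's estimates, $\Lambda=DP(u^*)$ has a simple dominant eigenvalue $\mu=1+\lambda(1+O(\epsilon))$, with $|\mu|\ge1+|\lambda|/3$. Consequently $\lambda(\mu^j-\Lambda)^{-1}$ is bounded uniformly for $j\ge2$.

Write $P(u^*+y)=u^*+\Lambda y+\lambda W(y)$, where $W=O(|y|^2)$. We seek $\Gamma^u(z)=u^*+y(z)$, with $y=\sum_{j\ge1}y_jz^j$, such that $P(\Gamma^u(z))=\Gamma^u(\mu z)$. We take $y_1$ to be the eigenvector with first component 4. The remaining coefficients satisfy

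$$y_j=\lambda(\mu^j-\Lambda)^{-1}[W(y(z))]_j,\qquad j\ge2,\tag{18}$$

where $[\cdot]_j$ is the coefficient of $z^j$. This is a contraction in the norm $\sum|y_j|r^j$, for a small $r$ independent of $A$. As $\epsilon\to0$, each coefficient tends to that of $u^0$. Hence $\Gamma^u\to u^0$ uniformly on $|z|\le r/2$.

For $|t|<1/2$, set $\Gamma^u(e^t)=P^\ell\Gamma^u(\mu^{-\ell}e^t)$, where $\ell=O(1/|\lambda|)$ is large enough to bring the argument into this disc. The result does not depend on the choice of such an $\ell$. Each step differs from the time-$\lambda$ flow of $V$ by $O(\epsilon\lambda)$, and the times $t-j\lambda$ stay in the region where $u^0$ is bounded. By Gronwall's inequality, $\Gamma^u(e^t)\to u^0(t)$ uniformly as $\epsilon\to0$.

The reflection $u_2\to-u_2$ reverses $V$. So the same construction, applied to $P^{-1}$, gives a stable curve $\Gamma^s$. The tangents of the two curves at $u^*$ are close to $(1,1,0)$ and $(1,-1,0)$.

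We now fix $\kappa_*$ small and take $n$ large. At $t=0$ we have $u^0=(2,0,-1)$ and $\dot u^0_2=-2$. Near this point the two curves are therefore graphs

$$(u_1,u_3)=G^{u}(u_2,A),\qquad(u_1,u_3)=G^{s}(u_2,A)\tag{19}$$

over a fixed disc about $u_2=0$. Both functions are holomorphic in $A$ on a neighborhood of $\mathcal C_n$.

### D. The separatrices do not coincide

Suppose that, for infinitely many $n$, the graphs (19) coincide at infinitely many real $A\in\mathcal C_n$. By the identity theorem they then coincide at the upper end of $\mathcal C_n$, where $\kappa=\kappa_*$.

Let $n\to\infty$ through such values of one parity. Then $\delta$, $\rho$ and $k_+$ tend to zero, while $k_-$, $L$ and $\lambda$ have nonzero limits. By (14), the maps $P$ converge to

$$P_*=T\,(\Pi K_*\Pi)\,T^2K_*T,\qquad K_*=e^{k_*N_-},\quad k_*=\lim k_- .$$

This is an entire map of $\mathbb C^3$ with an entire inverse, since $T^{-1}(\sigma)=R(\sigma_x/4)\sigma$.

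By (18), the curves $\Gamma^{u,s}$ converge to curves $\Gamma^{u,s}_*$ with the same properties, and their graphs (19) coincide. The functional equations extend $\Gamma_*^{u,s}$ to injective holomorphic immersions of the whole plane $\mathbb C$. They share an open piece, and they have different tangents at $z=0$.

This is impossible, by an argument due to Ushiki [18]. Glue the two parameter planes at all pairs of points where the two curves have the same germ. By the identity theorem this set of pairs is closed, so the result is a connected Hausdorff Riemann surface $\mathcal M$.

The two origins are not glued to anything, so $\mathcal M$ contains $\mathbb C$ as a proper open subset. Lift this inclusion to the universal cover of $\mathcal M$. The cover is not the disc, by Liouville's theorem. It is not the plane, because an injective entire function is onto. Hence $\mathcal M$ is the Riemann sphere. But $\Gamma_*^{u,s}$ define a nonconstant holomorphic map $\mathcal M\to\mathbb C^3$, which is a contradiction.

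Thus, for all large $n$, the graphs differ at all but finitely many real $A\in\mathcal C_n$.

For real $A$, the point $u^*$ is a real hyperbolic fixed point. Its curves lie on the spin sphere, because $\sigma\cdot\sigma$ is conserved. Near $(2,0,-1)$ we may use $(u_1,u_2)$ as coordinates on that sphere.

Two distinct graphs must cross, by Poincaré's area argument. Join the curves by a segment of the line $u_2=0$, and close the loop along them at $u^*$. This loop and its image under $P$ enclose equal areas. Their difference bounds the region between the graphs, from the segment to its image near $u_2=-2\lambda$. If one graph stayed on one side of the other, this small region would have nonzero signed area.

The energy is therefore chaotic, by Sec. II. The real segments of the $\mathcal C_n$ fill a fraction $1-2\theta/\pi$ of the large energies, and $\theta$ is arbitrary.

Finally, an analytic integral must be constant on each of these connected energy levels. By analyticity it is then everywhere dependent on $H$. We have proved the following.

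> **Result 2.** Let $U$ be any polynomial of even degree at least four with positive leading coefficient, and let $S>0$. If $\alpha\Omega=0$, the system is integrable. If $\alpha\Omega\ne0$, the chaotic energies have density one: the fraction of $[0,E]$ that they occupy tends to 1 as $E\to\infty$. In this case there is no analytic integral independent of $H$.

## VI. Conclusions

We have treated the model of Ref. [5] without prescribing the spin motion and without assuming weak coupling or a strong field. The condition for the existence of chaos is

$$\alpha_0B\neq0,$$

with no exceptional parameter values. It applies equally to detuned double dots and to other polynomial confinements of degree at least four.

The proof needs no exponentially small estimates. Comparing with a limiting complex map goes back to Lazutkin (see Ref. [19]), who reached such a map in complex time. We reach it in complex energy, so that only the identity theorem is needed to return to the physical system.

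For the symmetric double dot in the range (4), chaotic transfer between the dots occupies the window $|E|<g\mu_BB/2$, measured from the barrier top, apart from the exceptions in Result 1. The width does not depend on the coupling. This window refers to the conserved total energy, whereas the layer width estimated in Ref. [5] refers to the orbital energy.

Our results establish horseshoes and prescribed itineraries. They do not estimate the phase-space volume of the chaotic motion, which is what resonance-overlap criteria aim at, and we expect that volume to be very small at high energy. We also leave open whether Result 1 has any exceptional coupling other than $\alpha=0$.

## References

[1] E. I. Rashba and Al. L. Efros, Phys. Rev. Lett. **91**, 126405 (2003).

[2] D. V. Khomitsky and E. Ya. Sherman, arXiv:0906.4854.

[3] J. Larson, B. Anderson and A. Altland, arXiv:1208.2923.

[4] E. V. Kirichenko, V. A. Stephanovich and E. Ya. Sherman, arXiv:2005.04468.

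[5] L. Chotorlishvili, Z. Toklikishvili, A. Komnik and J. Berakdar, arXiv:1110.6597.

[6] P. J. Holmes and J. E. Marsden, Commun. Math. Phys. **82**, 523 (1982).

[7] H. T. Cho and J.-K. Kao, arXiv:nlin/0211037.

[8] D. Treschev, Physica D **116**, 21 (1998).

[9] I. Baldomá, E. Fontich, M. Guardia and T. M. Seara, arXiv:1201.5152.

[10] N. V. de Paulo and P. A. S. Salomão, arXiv:1712.04720.

[11] K. Burns and H. Weiss, Commun. Math. Phys. **172**, 95 (1995).

[12] A. Katok, Publ. Math. IHÉS **51**, 137 (1980).

[13] J. Moser, *Stable and Random Motions in Dynamical Systems* (Princeton University Press, 1973).

[14] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995), Chs. 17 and 18.

[15] C. C. Conley, SIAM J. Appl. Math. **16**, 732 (1968).

[16] F. Haake, M. Kuś and R. Scharf, Z. Phys. B **65**, 381 (1987).

[17] E. Fontich and C. Simó, Ergodic Theory Dynam. Systems **10**, 295 (1990).

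[18] S. Ushiki, C. R. Acad. Sci. Paris **291**, 447 (1980).

[19] V. G. Gelfreich, Commun. Math. Phys. **201**, 155 (1999).
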